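\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Translates of affine hyperplanes in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every prime $p$ and every $n\geq 3$ we construct a polynomial in $n$ variables over $\F_p$ whose zero fibre is an affine space and all of whose other fibres are of general type. In particular, in positive characteristic a plane in affine three-space need not be a general plane in the sense of Sathaye.
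\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field and let $f\in k[x_1,\ldots,x_n]$. The polynomial $f$ is a {\it hyperplane} if the hypersurface $f=0$ is isomorphic to $\A^{n-1}$, and it is a {\it variable} if it is a component of an automorphism of $\A^n$. Hyperplanes are called {\it lines} when $n=2$ and {\it planes} when $n=3$. The {\it translates} of $f$ are the polynomials $f-\lambda$ with $\lambda\in k$, or the hypersurfaces that they define.

Every variable is a hyperplane, and the embedding problem asks for the converse (see \cite[Section 5]{GuptaICM} for a survey). In \cite{Sathaye}, Sathaye introduced an intermediate notion, over a field of any characteristic: $f$ is a {\it general hyperplane} if all its translates are hyperplanes. The first step of the embedding problem is then the following question:
\begin{equation}\tag{Q}\label{Q}
\text{\it Is every hyperplane a general hyperplane?}
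\end{equation}

In characteristic zero, lines are variables by the theorem of Abhyankar--Moh and Suzuki (\cite{AM}, \cite{Suzuki}). Kaliman proved that general planes are variables (\cite{Kaliman}, see also \cite{DK}), so for $n=3$ question \eqref{Q} is equivalent to the Abhyankar--Sathaye conjecture. For $n\geq4$, complex hyperplanes which are not variables have recently been announced in \cite{OpenAI1} and \cite{OpenAI2}. The first example has a singular translate, while the second one is a general hyperplane.

In positive characteristic, Segre \cite{Segre} and Nagata \cite{Nagata} found lines which are not variables. These lines are behind the counterexamples of Asanuma to the fibration and linearization problems (\cite{Asanuma1}, \cite{Asanuma2}) and of Gupta to the cancellation problem (\cite{Gupta}). However, all their translates are lines. Thus \eqref{Q} is the part of the embedding problem that these examples leave standing; its history for $n=2$ is surveyed by Ganong in \cite{Ganong2}. For $n=3$ it has a positive answer, in any characteristic, for the planes $a(x,y)z-b(x,y)$ (\cite{Sathaye}, \cite{Russell}), for the planes $a(x,y)z^j-b(x,y)$ with $j$ prime to the characteristic (\cite{Wright}), and for planes of degree at most three (\cite{BvS}; see \cite{Kurz} for degree four). To our knowledge, no plane having a translate which is not a plane was known in any characteristic.

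We answer \eqref{Q} in the negative for every characteristic $p>0$ and every $n\geq3$. Choose an integer $m\geq n$ prime to $p$ and a power $q\geq 2m+2$ of $p$, and put
\begin{equation}\label{eq:main}
f=x-\mu^{q^2-1}\left(z^q-\mu x^{q+1}\right)^q,\qquad \mu=y_1^m+\cdots+y_{n-2}^m .
\end{equation}
Our main theorem (Theorem \ref{thm:main}) says that $f$ is a hyperplane and that, for every $\lambda\neq0$, the variety $f=\lambda$ is of general type. These translates are therefore not rational, and not even ruled. For $n\geq 4$ and large $p$, a negative answer to \eqref{Q} can also be obtained by reducing a complex example with a singular translate. What is new here is the dimension three and, in every dimension, the birational nature of the failure. We prove nothing about \eqref{Q} for $n=2$, nor in characteristic zero.

The polynomial \eqref{eq:main} is obtained by rescaling a Segre--Nagata line by the factor $\mu$. Rescaling is a standard operation (the Alexander trick, or deformation to the tangent space), close to the Rees algebra construction of \cite{Asanuma2}. It is also well known that the generic fibre of a Segre--Nagata line is a nontrivial form of $\A^1$ (see \cite{Ganong2}), and the Kodaira dimension of embedded lines was studied in \cite{Ganong1}. The point is that after rescaling, every nonzero translate is fibred in such forms. These translates are smooth purely inseparable covers of $\A^{n-1}$, of the kind studied for surfaces in \cite{MR}, so they are unirational and no \'etale invariant separates them from $\A^{n-1}$. As in Koll\'ar's work \cite{Kollar} on inseparable covers, we use differential forms instead. We avoid resolving the singularities at infinity by estimating the order of a form along all divisorial valuations at once.

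In the rest of the article $k$ has characteristic $p>0$. Section \ref{sec:background} collects what we need about hyperplanes, Segre--Nagata lines and regular forms. In Section \ref{sec:rescaling} we show that rescaling preserves hyperplanes (Proposition \ref{prop:rescaling}) and we describe the translates of a rescaled line (Corollary \ref{cor:translates}). Section \ref{sec:planes} deals with $n=3$: every line which is not a variable produces a plane none of whose other translates is a plane (Theorem \ref{thm:criterion}), and a translate of a plane need not be factorial (Proposition \ref{prop:factorial}). In Section \ref{sec:general}, after two lemmas on valuations, we prove the main theorem, and we deduce that the hyperplane \eqref{eq:main} is not preserved by any nontrivial action of the additive group (Corollary \ref{cor:Ga}).

\section{Background on hyperplanes and differential forms}\label{sec:background}

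For a commutative ring $R$, we write $R^{[e]}$ for a polynomial ring in $e$ variables over $R$. A polynomial $g\in R^{[e]}$ is a {\it hyperplane over $R$} if $R^{[e]}/(g)\cong R^{[e-1]}$ as $R$-algebras. Observe that a hyperplane over $R=k^{[r]}$ is also a hyperplane over $k$, in $e+r$ variables.

\begin{lemma}\label{lem:irreducible}
All the translates of a hyperplane $f\in k^{[n]}$ are irreducible.
\end{lemma}

\begin{proof}
The polynomial $f$ itself is irreducible, because $k^{[n]}/(f)$ is a domain. Suppose that $f-\lambda=F_1F_2$ with $\lambda\neq0$. Then $F_1$ is a unit of $k^{[n]}/(f)\cong k^{[n-1]}$, so $f$ divides $F_1-\gamma$ for some $\gamma\in k$. Either $F_1$ is constant, or $\deg F_1\geq\deg f$ and $F_2$ is constant.
\end{proof}

The next result is due to Sathaye \cite{Sathaye} in characteristic zero and to Russell \cite[Theorem 2.3]{Russell} in general. It is used only in Theorem \ref{thm:criterion}.

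\begin{theorem}\label{thm:SR}
Let $g,h\in k[X,Z]$ with $g\neq0$. If $k[X,Z,T]/(gT-h)\cong k^{[2]}$, then $g\in k[X_0]$ for some variable $X_0$ of $k[X,Z]$.
\end{theorem}

\subsection{The Segre--Nagata lines}

Let $q>1$ be a power of $p$ and let $s\geq2$ be an integer prime to $p$. We set
\begin{equation}\label{eq:SN}
W:=Z^q-X^s,\qquad g_{q,s}:=X-W^q\in\F_p[X,Z].
\end{equation}

\begin{lemma}\label{lem:SN}
Let $R$ be an $\F_p$-algebra and let $\ell\in R$. Then $R[X,Z]/(g_{q,s}-\ell^q)$ is a polynomial ring $R[t]$, in which
\begin{equation}\label{eq:param}
W=t^q,\qquad X=(t^q+\ell)^q,\qquad Z=t+(t^q+\ell)^s .
\end{equation}
\end{lemma}

\begin{proof}
In the quotient ring we have $X=(W+\ell)^q$. Hence $t:=Z-(W+\ell)^s$ satisfies $t^q=Z^q-X^s=W$, and \eqref{eq:param} holds. Conversely, let $t$ be an indeterminate and define $X$ and $Z$ by \eqref{eq:param}. Then $Z^q-X^s=t^q$, so $g_{q,s}=\ell^q$ and $Z-(W+\ell)^s=t$. The two substitutions are therefore mutually inverse isomorphisms.
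\end{proof}

In particular $g_{q,s}$ is a general line over $k$. It is not a variable (\cite{Segre}, \cite{Nagata}): by the Jung--van der Kulk theorem, one of the two degrees $q^2$ and $qs$ of its parametrization would have to divide the other.

\subsection{Regular forms}

Let $L$ be a finitely generated field over $k$, of transcendence degree $N\geq1$. Since $k$ is perfect, $\Omega_{L/k}$ has dimension $N$ over $L$. By a {\it form} on $L$ we mean an element of $\bigwedge^N\Omega_{L/k}$. A {\it divisorial valuation} of $L$ is a valuation $v=\ord_E$, where $E$ is a prime divisor on a smooth variety with function field $L$. For a form $\omega$ we put
\[
A_v(\omega):=1+\ord_E(\omega),
\]
with $A_v(0)=\infty$. Thus $A_v(h\omega)=v(h)+A_v(\omega)$ for $h\in L$. For the area form of the plane this is, up to normalization, the thinness of Favre and Jonsson \cite{FJ}.

\begin{definition}\label{def:regular}
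A form $\omega$ is {\it regular} if $A_v(\omega)>0$ for every divisorial valuation $v$ of $L$. A variety with function field $L$ is {\it of general type with birational canonical map} if the quotients of the nonzero regular forms generate $L$ over $k$.
\end{definition}

A regular form is a global section of the canonical sheaf on every smooth projective model of $L$. So whenever such a model exists, as it does for surfaces, the condition of Definition \ref{def:regular} implies that its canonical map is birational onto its image, and that it is of general type in the usual sense.

\begin{lemma}\label{lem:log}
For every divisorial valuation $v$ and all $h_1,\ldots,h_N\in L^*$,
\[
A_v(dh_1\wedge\cdots\wedge dh_N)\geq v(h_1)+\cdots+v(h_N).
\]
\end{lemma}

\begin{proof}
Write $h_i=\pi^{v(h_i)}u_i$, where $\pi$ is a uniformizer and $u_i$ is a unit of the valuation ring. Then $dh_i/h_i=v(h_i)\,d\pi/\pi+du_i/u_i$. As $d\pi\wedge d\pi=0$, the exterior product of the $dh_i/h_i$ has at most a simple pole.
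\end{proof}

\begin{lemma}\label{lem:ruled}
If $L$ is ruled, that is, $L=L_0(t)$ with $t$ transcendental over a subfield $L_0\supset k$, then the only regular form on $L$ is zero.
\end{lemma}

\begin{proof}
Choose a smooth variety $U$ with function field $L_0$ which carries a nowhere vanishing form $\eta$ of top degree. A nonzero form on $L$ can be written as $h\,dt\wedge\eta$ with $h\in L^*$. The differential $h\,dt$ has a pole at some closed point of $\PP^1_{L_0}$, because its divisor has degree $-2$. This point defines a prime divisor on $\PP^1\times U$, along which $h\,dt\wedge\eta$ has a pole.
\end{proof}

\section{Rescaling of a hyperplane}\label{sec:rescaling}

Let $R$ be a domain and let $\mu\in R$ be nonzero. For a polynomial $F\in R[X_1,\ldots,X_e]$ without constant term, we define its {\it rescaling} by
\[
F_\mu:=\mu^{-1}F(\mu X_1,\ldots,\mu X_e).
\]
It has coefficients in $R$. We use the same notation for tuples of polynomials without constant terms. Note that $(F\circ G)_\mu=F_\mu\circ G_\mu$.

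\begin{pro}\label{prop:rescaling}
If $g$ is a hyperplane over $R$ and $g(0)=0$, then $g_\mu$ is a hyperplane over $R$.
\end{pro}

\begin{proof}
Write $\mathbf X=(X_1,\ldots,X_e)$ and $\mathbf T=(T_1,\ldots,T_{e-1})$. The $R$-algebras $R[\mathbf X]/(g)$ and $R[\mathbf T]$ are isomorphic if and only if there are tuples $\iota\in R[\mathbf T]^e$, $\rho\in R[\mathbf X]^{e-1}$ and $H\in R[\mathbf X]^e$ such that
\begin{equation}\label{eq:identities}
g(\iota(\mathbf T))=0,\qquad \rho(\iota(\mathbf T))=\mathbf T,\qquad \mathbf X-\iota(\rho(\mathbf X))=g(\mathbf X)H(\mathbf X).
\end{equation}
After a translation of $\mathbf T$ we may suppose that $\rho(0)=0$. The third identity at $\mathbf X=0$ then gives $\iota(0)=0$. Replacing $\mathbf T$ and $\mathbf X$ by $\mu\mathbf T$ and $\mu\mathbf X$ in \eqref{eq:identities} and dividing by $\mu$, we get
\[
g_\mu(\iota_\mu(\mathbf T))=0,\qquad \rho_\mu(\iota_\mu(\mathbf T))=\mathbf T,\qquad \mathbf X-\iota_\mu(\rho_\mu(\mathbf X))=g_\mu(\mathbf X)H(\mu\mathbf X).
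\]
These are the identities \eqref{eq:identities} for $g_\mu$.
\end{proof}

We apply this to a line over $k$, regarded as a line over $R=k[y]$, where $y=(y_1,\ldots,y_r)$ and $r\geq 1$.

\begin{corollary}\label{cor:translates}
Let $g\in k[X,Z]$ be a line with $g(0,0)=0$, let $\mu\in k[y]$ be nonzero, and put
\[
f:=\mu^{-1}g(\mu x,\mu z)\in k[x,z,y],\qquad B_\lambda:=k[x,z,y]/(f-\lambda).
\]
Then $f$ is a hyperplane. For every $\lambda\in k$, the ring $B_\lambda$ is a domain of dimension $r+1$ containing $k[y]$, and the substitution $X=\mu x$, $Z=\mu z$ gives
\begin{equation}\label{eq:translate}
B_\lambda[\mu^{-1}]=k[X,Z,y,\mu^{-1}]/(g(X,Z)-\lambda\mu).
\end{equation}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:rescaling}, $f$ is a line over $k[y]$, hence a hyperplane over $k$. By Lemma \ref{lem:irreducible}, $B_\lambda$ is a domain. Since $f-\lambda\notin k[y]$, no nonzero multiple of it lies in $k[y]$. Finally, \eqref{eq:translate} follows from $\mu\cdot(f-\lambda)=g(X,Z)-\lambda\mu$.
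\end{proof}

\begin{remark}
Equation \eqref{eq:translate} shows that translating $f$ by a constant $\lambda\neq0$ amounts to translating $g$ by the element $\lambda\mu$ of the imperfect field $k(y)$. Lemma \ref{lem:SN} only applies to translation by a $q$-th power, and $\lambda\mu$ need not be one.
\end{remark}

\section{A plane need not be a general plane}\label{sec:planes}

In this section $r=1$, and we keep the notation of Corollary \ref{cor:translates}. We first take $\mu=y$. In this case question \eqref{Q} for the plane $f$ turns out to be the embedding problem for the line $g$.

\begin{theorem}\label{thm:criterion}
Let $g\in k[X,Z]$ be a line with $g(0,0)=0$. For the plane $f=y^{-1}g(yx,yz)$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $g$ is a variable of $k[X,Z]$;
\item $f$ is a variable of $k[x,z,y]$;
\item $f-\lambda$ is a plane for some $\lambda\neq0$.
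\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (i) holds. Then $g$ is a component of an automorphism $F$ of $\A^2$, which can be chosen to fix the origin. The rescalings of $F$ and $F^{-1}$ by $y$ are mutually inverse automorphisms over $k[y]$, and (ii) follows. It is clear that (ii) implies (iii).

Suppose that (iii) holds. Take $\iota$, $\rho$ and $H$ as in \eqref{eq:identities}, over $k$, with $\rho(0)=0$ and $\iota(0)=0$. Here $\rho$ is a single polynomial. The third identity shows that $X,Z\in(g,\rho)$, so that
\begin{equation}\label{eq:ideal}
(X,Z)=(g,\rho)
\end{equation}
as ideals of $k[X,Z]$. In particular $g$ and $\rho$ are coprime.

By \eqref{eq:translate} we have $B_\lambda[y^{-1}]=k[X,Z,g^{-1}]$, with $y=g/\lambda$, $x=\lambda X/g$ and $z=\lambda Z/g$. Since $X=yx$ and $Z=yz$ belong to $B_\lambda$, we deduce from \eqref{eq:ideal} that
\[
B_\lambda=k[X,Z][X/g,Z/g]=k[X,Z][\rho/g]\cong k[X,Z,T]/(gT-\rho).
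\]
As $B_\lambda\cong k^{[2]}$, Theorem \ref{thm:SR} gives $g\in k[X_0]$ for a variable $X_0$. Being irreducible, $g$ has degree one in $X_0$, and (i) holds.
\end{proof}

Taking $g=g_{q,s}$ we obtain, for every $p$, a plane none of whose other translates is a plane.

\begin{example}\label{ex:small}
Let $p=2$ and $g=g_{2,3}=X+Z^4+X^6$. Then
\[
f=x+y^3z^4+y^5x^6 .
\]
The surface $f=0$ is parametrized by $x=y^3t^4$, $z=t+y^5t^6$, and the parameter is recovered as $t=z+y^5(z^2+yx^3)^3$. By Theorem \ref{thm:criterion}, no surface $f=\lambda$ with $\lambda\neq0$ is isomorphic to $\A^2$.
\end{example}

For other choices of $\mu$, a translate can be distinguished from $\A^2$ by its divisor class group.

\begin{pro}\label{prop:factorial}
Let $g=g_{q,s}$, let $a\in k[y]$ have nonzero derivative, and let $\mu=g(a,0)=a+a^{qs}$. Then $B_1$ is not a unique factorization domain.
\end{pro}

\begin{proof}
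Put $K=k(y)$. By \eqref{eq:translate}, the one-dimensional ring $C=K[X,Z]/(g-\mu)$ is a localization of $B_1$. Assume that $B_1$ is factorial. Then $C$ is a principal ideal domain. Its maximal ideal $(X-a,Z)$ has a generator $h$, and $C/(h)=K$.

Over an algebraic closure $\overline K$ the element $\mu$ is a $q$-th power, so $C\otimes_K\overline K=\overline K[t]$ by Lemma \ref{lem:SN}. Since $\overline K[t]/(h)=\overline K$, the polynomial $h$ has degree one in $t$. Hence the inclusion $K[h]\subset C$ becomes an equality over $\overline K$, and therefore $C=K[h]$. By \eqref{eq:param}, $\deg_hW=q$ and $\deg_hX=q^2$.

Extend $d/dy$ to a derivation $\partial$ of $K[h]$ by setting $\partial h=0$. It does not increase the degree in $h$. From $X=\mu+W^q$ we get $\partial X=a'$, and from $W=Z^q-X^s$ we get $\partial W=-sa'X^{s-1}$. Comparing degrees gives $q\geq(s-1)q^2$, which is false.
\end{proof}

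The translate in Proposition \ref{prop:factorial} may be birational to a familiar surface.

\begin{example}\label{ex:Fermat}
Let $p$ be odd, and take $s=2$ in Proposition \ref{prop:factorial}. The substitution $U=W+a^2$, $T=Z-U^2$, whose inverse is $X=a+U^q$, $Z=T+U^2$, identifies $C$ with
\[
K[U,T]/(T^q-U-2aU^q).
\]
Choose $a=\delta^{q-1}/2$, where $\delta=y-y^{q^2}$. In terms of $S=y^qT+\delta U$, the equation becomes
\[
T^qy+Ty^q=S^q+S .
\]
The closure of this surface in $\PP^3$ is defined by a nondegenerate Hermitian form over $\F_{q^2}$, so it is isomorphic to the Fermat surface of degree $q+1$ (whose unirationality is a theorem of Shioda \cite{Shioda}). Hence this Fermat surface is birational to a translate of a plane. It is a K3 surface for $q=3$, and it is of general type for $q\geq5$.
\end{example}

\section{All the other translates can be of general type}\label{sec:general}

Example \ref{ex:Fermat} concerns a single translate, for odd $p$ and $n=3$. We now treat all the nonzero translates, for every $p$ and every $n\geq3$. Put $r=n-2$, and fix an integer $m$ and a power $q$ of $p$ such that
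\begin{equation}\label{eq:hyp}
p\nmid m,\qquad m\geq r+2,\qquad q\geq 2m+2 .
\end{equation}
Note that $q\geq8$. We apply Corollary \ref{cor:translates} to $g=g_{q,q+1}$ and $\mu=y_1^m+\cdots+y_r^m$. The resulting hyperplane $f$ is the polynomial \eqref{eq:main}.

Fix $\lambda\in k^*$ and let $L$ be the fraction field of $B_\lambda$. It has transcendence degree $r+1$. By \eqref{eq:SN} and \eqref{eq:translate}, it is generated by $X,Z,y_1,\ldots,y_r$, and in $L$ we have
\begin{equation}\label{eq:relations}
W^q=X-\lambda\mu,\qquad Z^q=W+X^{q+1}.
\end{equation}
Differentiating these relations gives
\begin{equation}\label{eq:diff}
dX=\lambda m\sum_{i=1}^r y_i^{m-1}dy_i,\qquad dW=-X^q\,dX .
\end{equation}
Thus $dZ,dy_1,\ldots,dy_r$ generate $\Omega_{L/k}$, so they are a basis of it, and
\[
\omega:=dZ\wedge dy_1\wedge\cdots\wedge dy_r\neq0 .
\]
The elements $Z$, $y_i$, $X$ and $W$ have nonzero differentials, hence they are nonzero.

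In the next two lemmas $v$ is a divisorial valuation of $L$, and we write
\[
A=A_v(\omega),\quad a=-v(X),\quad b=-v(Z),\quad w=-v(W),\quad c=\max_{1\leq i\leq r}\,(-v(y_i)).
\]

\begin{lemma}\label{lem:three}
The following inequalities hold:
\begin{align}
A&\geq -b-rc, \label{eq:I0}\\
A&\geq (m-r)c-a-b, \label{eq:I1}\\
A&\geq (m-r)c+qa-w-b. \label{eq:I2}
\end{align}
\end{lemma}

\begin{proof}
Since $v(y_i)\geq-c$ for all $i$, inequality \eqref{eq:I0} is Lemma \ref{lem:log} applied to $\omega$. Choose $j$ with $v(y_j)=-c$, and let $\eta$ be the exterior product of the $dy_i$ with $i\neq j$ (so $\eta=1$ if $r=1$). By \eqref{eq:diff},
\[
dZ\wedge dX\wedge\eta=\pm\lambda m\,y_j^{m-1}\,\omega,\qquad
dZ\wedge dW\wedge\eta=\mp\lambda m\,X^qy_j^{m-1}\,\omega .
\]
As $\lambda m\in k^*$, Lemma \ref{lem:log} applied to these two forms gives
\begin{align*}
A-(m-1)c&\geq -b-a-(r-1)c,\\
A-qa-(m-1)c&\geq -b-w-(r-1)c,
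\end{align*}
which are \eqref{eq:I1} and \eqref{eq:I2}.
\end{proof}

\begin{lemma}\label{lem:estimate}
Let $M=\max\{a,b,c\}$. If $M>0$, then $A>M$.
\end{lemma}

\begin{proof}
From \eqref{eq:relations} and $-v(\mu)\leq mc$ we get
\begin{equation}\label{eq:bounds}
qw\leq\max\{a,mc\},\qquad qb\leq\max\{w,(q+1)a\}.
\end{equation}
We argue according to the signs of $a$ and $c$.

\medskip
{\it Case 1: $a\leq0$.} By \eqref{eq:bounds}, $q^2b\leq\max\{0,mc\}$. Since $M>0$, this forces $c>0$. Then $b\leq mc/q^2<c$ and $M=c$. Using \eqref{eq:I1} and $m-r\geq2$, we obtain
\[
A\geq 2c-b>c=M .
\]

{\it Case 2: $a>0$ and $c\geq0$.} By \eqref{eq:bounds} and $q\geq 2m$,
\[
w\leq\frac{a+mc}{q}\leq\frac{a+c}{2},\qquad
b\leq\max\left\{\frac{a+c}{2q},\frac{(q+1)a}{q}\right\}\leq 2a+\frac c2 .
\]
Hence $M\leq 2a+c$. Using \eqref{eq:I2} and $q\geq8$, we obtain
\[
A\geq 2c+qa-\frac{a+c}{2}-2a-\frac c2=c+\left(q-\frac52\right)a>c+2a\geq M .
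\]

{\it Case 3: $a>0$ and $c<0$.} Put $\beta=(q+1)a/q$. By \eqref{eq:bounds} we have $w\leq a/q$ and $b\leq\beta$. Hence $M\leq\beta$ and $qa-w\geq(q-1)\beta$. Inequalities \eqref{eq:I0} and \eqref{eq:I2} yield
\[
A\geq-\beta-rc,\qquad A\geq(m-r)c+(q-1)\beta-\beta .
\]
We multiply the first by $m-r$ and the second by $r$, and we add them. The terms in $c$ cancel, and
\[
mA\geq\bigl(r(q-1)-m\bigr)\beta .
\]
By \eqref{eq:hyp}, $r(q-1)\geq 2m+1$. Therefore $A>\beta\geq M$.
\end{proof}

These estimates give the main result.

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $n\geq3$. Let $m\geq n$ be prime to $p$, let $q\geq2m+2$ be a power of $p$, and put
\[
f=x-\mu^{q^2-1}\left(z^q-\mu x^{q+1}\right)^q,\qquad \mu=y_1^m+\cdots+y_{n-2}^m .
\]
For $\lambda\in k$, denote by $Y_\lambda\subset\A^n$ the hypersurface $f=\lambda$. Then:
\begin{enumerate}
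\item $Y_0\cong\A^{n-1}$.
\item Every $Y_\lambda$ is smooth and irreducible, and it is a finite purely inseparable cover of $\A^{n-1}$.
\item The $Y_\lambda$ with $\lambda\neq0$ are isomorphic to each other, and they are of general type with birational canonical map. In particular they are not ruled, and none of them is isomorphic to $\A^{n-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $Y_\lambda=\Spec B_\lambda$, so the first statement and the irreducibility of $Y_\lambda$ are contained in Corollary \ref{cor:translates}. Smoothness follows from $\partial f/\partial x=1$. Put $u=z^q-\mu x^{q+1}$. Then $k[f,u,y]=k[x,u,y]=k[x,z^q,y]$, whence
\[
B_\lambda=k[u,y][z]\big/\bigl(z^q-u-\mu\,(\lambda+\mu^{q^2-1}u^q)^{q+1}\bigr).
\]
This proves the second statement.

For $\theta\in k^*$, the substitution $(x,z,y)\mapsto(\theta^mx,\theta^mz,\theta^{-1}y)$ fixes $\mu x$ and $\mu z$, so it multiplies $f$ by $\theta^m$. Hence all the $Y_\lambda$ with $\lambda\neq0$ are isomorphic.

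Let $\lambda\neq0$. We claim that $h\omega$ is regular for every
\[
h\in\{1,X,Z,y_1,\ldots,y_r\}.
\]
Take a divisorial valuation $v$ of $L$ and let $M$ be as in Lemma \ref{lem:estimate}. If $M\leq0$, then $X$, $Z$ and all the $y_i$ lie in the valuation ring of $v$. So $h\,dZ\wedge dy_1\wedge\cdots\wedge dy_r$ has no pole, that is, $A_v(h\omega)>0$. If $M>0$, then $v(h)\geq-M$, and Lemma \ref{lem:estimate} gives $A_v(h\omega)\geq A-M>0$. The claim is proved.

The quotients of these regular forms include $X,Z,y_1,\ldots,y_r$, which generate $L$. Thus $Y_\lambda$ is of general type with birational canonical map. Since $\omega$ is a nonzero regular form, $Y_\lambda$ is not ruled by Lemma \ref{lem:ruled}.
\end{proof}

\begin{example}
For $p=2$ and $n=3$ we may take $m=3$ and $q=8$. The polynomial $x+y^{189}(z^8+y^3x^9)^8$ is a plane, and all its other translates are surfaces of general type.
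\end{example}

\begin{remark}
Lemma \ref{lem:SN} and Proposition \ref{prop:rescaling} apply over $\F_p[y]$, so $f$ is already a hyperplane over $\F_p$. Consequently, over an arbitrary field $F$ of characteristic $p$, the polynomial $f-\lambda$ with $\lambda\in F$ is a hyperplane if and only if $\lambda=0$.
\end{remark}

We finish by showing that, in any system of coordinates, these hyperplanes are not cylinders over examples of smaller dimension.

\begin{corollary}\label{cor:Ga}
With the notation of Theorem \ref{thm:main}, every action of the additive group $\Ga$ on $\A^n$ which preserves $Y_0$ is trivial.
\end{corollary}

\begin{proof}
Such an action multiplies $f$ by a character of $\Ga$, so it fixes $f$ and preserves every $Y_\lambda$. Suppose that it is nontrivial. The $Y_\lambda$ with $\lambda\neq0$ cover a dense open set, so the action is nontrivial on one of them. An irreducible affine variety with a nontrivial action of $\Ga$ has a nonempty open subset of the form $U\times\A^1$, in any characteristic (see \cite{CML}). Hence this translate is ruled, contrary to Theorem \ref{thm:main}.
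\end{proof}

\end{document}
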